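\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[A short count of metastable bundles]{A Short Count of Metastable Complex Vector Bundles over Complex Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hu's enumeration of the rank $l-1$ and rank $l-2$ complex vector bundles over $\CP^l$ with vanishing Chern classes. In rank $l-2$, the count for odd $l$ is read off from one coefficient of a Chern character, and the count for even $l$ follows by duality.
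\end{abstract}

\maketitle

\section{Introduction}

Suppose that every Chern class of a vector bundle is zero. How many different bundles could it be? Over a projective space of dimension one or two more than the rank, the answer was found by Yang Hu \cite{Hu}. The purpose of this note is to derive it with very little computation.

Write $\Vect_r^0(X)$ for the set of isomorphism classes of rank $r$ topological complex vector bundles over $X$ all of whose Chern classes are zero.

\begin{theorem}[The first unstable case; Hu]\label{first}
For $l>2$, the set $\Vect_{l-1}^0(\CP^l)$ has two elements when $l$ is odd and one element when $l$ is even.
\end{theorem}

\begin{theorem}[The second unstable case; Hu]\label{second}
For $l>3$, the number of elements of $\Vect_{l-2}^0(\CP^l)$ is
\[
\phi(l)=
\begin{cases}
\gcd\big(12,\frac{l+1}{2}\big) & \text{if $l$ is odd,}\\[3pt]
\gcd\big(12,\frac{l-2}{2}\big) & \text{if $l$ is even.}
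\end{cases}
\]
Thus $\phi$ has period $24$, with the following values.
\begin{center}
\begin{tabular}{c|cccccccccccc}
\hline
$l \bmod 24$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$ & $11$\\
$\phi(l)$ & $1$ & $1$ & $12$ & $2$ & $1$ & $3$ & $2$ & $4$ & $3$ & $1$ & $4$ & $6$\\
\hline
$l \bmod 24$ & $12$ & $13$ & $14$ & $15$ & $16$ & $17$ & $18$ & $19$ & $20$ & $21$ & $22$ & $23$\\
$\phi(l)$ & $1$ & $1$ & $6$ & $4$ & $1$ & $3$ & $4$ & $2$ & $3$ & $1$ & $2$ & $12$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

Three entries of this table differ from those of the 2022 preprint version of \cite{Hu}, which gives $2,2,6$ at $l\equiv 7,15,23$. Those three entries of the preprint are incorrect, and Remark~\ref{discrepancy} locates the error. The correction is not new: the table above is the one quoted as Hu's theorem in \cite{BT} and \cite{HO}.

The proof has two steps. First, the cell structure of the Stiefel manifold and the Freudenthal theorem identify $\Vect_r^0(\CP^l)$ with the group $\{P,\Sigma P\}$ of stable maps, where $P$ is the stunted projective space $\CP_r^l=\CP^l/\CP^{r-1}$, desuspended so that its bottom cell has dimension zero. Second, we compute this group. For $r=l-1$ the spectrum $P$ has two cells and the computation is immediate. For $r=l-2$ it has three cells, and we make two observations.
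\begin{enumerate}
\item If $r$ is odd, the top cell of $P$ is attached by a multiple $k\nu$ of the Hopf map on the bottom cell, and this forces $\{P,\Sigma P\}\cong\Z/\gcd(12,k)$. The residue of $k$ modulo $12$ is visible in the series $((e^x-1)/x)^r$.
\item Spanier--Whitehead duality preserves $\{P,\Sigma P\}$ and replaces $r$ by $-r-3$. It therefore turns the even case into the odd case.
\end{enumerate}
We use no functor calculus, spectral sequences or localization, and the only case distinction is parity. The only homotopy groups we look up are the stable stems in degrees at most three.

\subsection{Review of Previous Work}

The cases of rank two over $\CP^3$ and $\CP^4$ are due to Atiyah and Rees \cite{AR}. Hu \cite{Hu} proved the general theorems. He reduces to stable homotopy by Weiss calculus, computes Adams $E_2$-pages at the primes $2$ and $3$, and then runs the Atiyah--Hirzebruch spectral sequence. The differentials are settled by results of Toda \cite{Toda59}, Matsunaga \cite{Matsunaga} and Mosher \cite{Mosher}.

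Boyde and Taggart \cite{BT} revisit this calculation in their study of realification. They avoid the unstable homotopy groups of unitary groups, but use Weiss calculus, both spectral sequences and machine computations of Ext. Chatham, Hu and Opie \cite{CHO} work with the group $\{\CP^l_r,\Sigma\CP^l_r\}$, viewed as a homotopy group of the smash product of $\CP^l_r$ with its dual. They obtain its odd-primary part in small corank from $p$-complete splittings, and they also treat corank three. Bundles with nonzero Chern classes are counted by Opie in corank one \cite{Opie24} and in rank three over $\CP^5$ \cite{Opie23}, and by Hu and Opie \cite{HO} in corank two and odd rank.

Our tools are classical. Approximating a Stiefel manifold by a stunted projective space is a standard device \cite{James}. Toda \cite{Toda59} used it for bundles over spheres, and \cite{BT} discusses it alongside the Weiss approximation. Detecting the attaching maps of stunted projective spaces by the Chern character goes back to Atiyah--Todd \cite{AT} and Adams--Walker \cite{AW}. In particular Lemma~\ref{attach} is a known calculation (compare \cite{Matsunaga,Mosher}), which we reprove. The duality between stunted projective spectra is Atiyah's \cite{Atiyah}. What this note adds is the use of observations (1) and (2) in place of the spectral sequence calculations.

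\subsection{Plan of the Paper}

Section~\ref{sec:reduction} reduces the count to a group of stable maps. Section~\ref{sec:two} recalls the facts we need from stable homotopy theory and treats complexes with two cells. Section~\ref{sec:proof} proves Theorems~\ref{first} and~\ref{second}.

\section{Stiefel Manifolds and the Metastable Reduction}\label{sec:reduction}

The following statement is equivalent to the identification in \cite[Theorem 2.1]{Hu}. We prove it without Weiss calculus.

\begin{theorem}\label{reduction}
If $r<l\leq 2r$, there is a bijection $\Vect_r^0(\CP^l)\cong\{\CP_r^l,\Sigma\CP_r^l\}$.
\end{theorem}

\subsection{The Cells of the Stiefel Manifold}

Let $W=U/U(r)$, the fiber of $BU(r)\to BU$. We use its standard CW structure \cite[Chapter IV]{SE}, \cite{James}. There is one cell for each finite set $I$ of integers $\geq r$, and this cell has dimension $\sum_{n\in I}(2n+1)$. The cells with $|I|\leq 1$ form the subcomplex $\Sigma\CP_r^\infty$, whose bottom sphere is $U(r+1)/U(r)=S^{2r+1}$.

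\subsection{Proof of Theorem~\ref{reduction}}

We use based maps, which changes nothing since $BU(r)$ is simply connected. The Chern character is injective on $K^0(\CP^l)$, so a bundle over $\CP^l$ has vanishing Chern classes exactly when it is stably trivial. In the fibration
\[
\Map_*(\CP^l,W)\longrightarrow\Map_*(\CP^l,BU(r))\longrightarrow\Map_*(\CP^l,BU),
\]
the fundamental group of the base at the constant map is $[\CP^l,U]=K^{-1}(\CP^l)=0$. Hence $[\CP^l,W]$ maps bijectively onto the set of stably trivial bundles. Now we have
\[
\Vect_r^0(\CP^l)\cong[\CP^l,W]\cong[\CP^l,\Sigma\CP_r^l]\cong\{\CP^l,\Sigma\CP_r^l\}\cong\{\CP_r^l,\Sigma\CP_r^l\}.
\]
The second bijection is cellular approximation: the cells of $W$ outside $\Sigma\CP_r^l$ have dimension at least $\min(2l+3,4r+4)=2l+3$. The third is the Freudenthal theorem, which says that $[X,Y]\cong\{X,Y\}$ when $Y$ is $m$-connected and $\dim X\leq 2m$; here $m=2r$. The fourth comes from the cofiber sequence $\CP^{r-1}\to\CP^l\to\CP^l_r$, because all stable maps from $\CP^{r-1}$ or $\Sigma\CP^{r-1}$ to a $2r$-connected space are null. \qed

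\section{First Cases: Complexes with Two Cells}\label{sec:two}

From now on we work in the stable homotopy category. We write $\pi_n$ for the $n$-th stable stem.

\subsection{Stable Stems and Thom Spectra}

The Hopf maps $\eta$ and $\nu$ satisfy \cite{Toda62}
\[
\pi_1=\Z/2\cdot\eta,\qquad \pi_2=\Z/2\cdot\eta^2,\qquad \pi_3=\Z/24\cdot\nu,\qquad \eta^3=12\nu.
\]
For $\alpha\in\pi_{2n-1}$, choose a class in $K^0(S^0\cup_\alpha e^{2n})$ that restricts to $1$ on $S^0$. The coefficient of the top cell in its Chern character, taken modulo $\Z$, is the complex $e$-invariant $e(\alpha)$. This defines a homomorphism $e\colon\pi_{2n-1}\to\mathbb{Q}/\Z$, and
\[
e(\eta)=\tfrac12,\qquad e(\nu)=\pm\tfrac1{12};
\]
see \cite[\S7]{Adams}.

Let $H$ be the hyperplane bundle and $x=c_1(H)$. For every integer $r$, including negative $r$, define the Thom spectra
\[
A_r=(\CP^1)^{r(H-1)},\qquad P_r=(\CP^2)^{r(H-1)}.
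\]
Then $P_r$ has one cell in each of the dimensions $0,2,4$, and $A_r$ is its $2$-skeleton. For $r\geq1$ we have \cite[Proposition 4.3]{Atiyah}
\begin{equation}\label{thom}
\CP_r^{r+1}\simeq\Sigma^{2r}A_r,\qquad \CP_r^{r+2}\simeq\Sigma^{2r}P_r .
\end{equation}
Let $u\in K^0(P_r)$ and $t\in H^0(P_r;\Z)$ be the Thom classes. The classes $t,xt,x^2t$ are dual to the three cells, $u$ restricts to $1$ on the bottom cell, and the usual formula for the Chern character of a Thom class reads
\begin{equation}\label{ch}
\ch(u)=\Big(\frac{e^x-1}{x}\Big)^{r}t=\Big(1+\frac r2\,x+\frac{r(3r+1)}{24}\,x^2\Big)t .
\end{equation}

\subsection{The Cone on the Hopf Map}

Put $C=S^0\cup_\eta e^2$, and let $i\colon S^0\to C$ be the inclusion. By \eqref{ch}, the attaching map of $A_r$ has $e$-invariant $r/2$. Therefore
\begin{equation}\label{twocell}
A_r\simeq C\quad\text{for $r$ odd},\qquad A_r\simeq S^0\vee S^2\quad\text{for $r$ even}.
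\end{equation}

\begin{lemma}\label{cone}
The group $\pi_3(C)$ is cyclic of order $12$, generated by $i\nu$, and $\{C,\Sigma C\}=0$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
\pi_{n-1}\xrightarrow{\ \eta\ }\pi_n\xrightarrow{\ i_*\ }\pi_n(C)\longrightarrow\pi_{n-2}\xrightarrow{\ \eta\ }\pi_{n-1}.
\]
For $n=3$ the last map is injective and the image of the first is generated by $12\nu$. This gives $\pi_3(C)$. For $n=1$ the first map is onto and $\pi_{-1}=0$, so $\pi_1(C)=0$. Finally, $\{C,\Sigma C\}$ lies in an exact sequence between $\{S^2,\Sigma C\}=\pi_1(C)=0$ and $\{S^0,\Sigma C\}=0$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\subsection{The First Unstable Case}

Let $l>2$ and $r=l-1$, so that $l\leq 2r$. By Theorem~\ref{reduction} and \eqref{thom}, we have $\Vect_r^0(\CP^l)\cong\{A_r,\Sigma A_r\}$. If $l$ is even, then \eqref{twocell} identifies this group with $\{C,\Sigma C\}=0$. If $l$ is odd, it identifies it with
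\[
\{S^0\vee S^2,\,S^1\vee S^3\}=\{S^2,S^1\}=\Z/2 .
\]
This proves Theorem~\ref{first}. \qed

\subsection{The Second Unstable Case}

Let $l>3$ and $r=l-2$, so that again $l\leq 2r$. By Theorem~\ref{reduction} and \eqref{thom}, we have $\Vect_r^0(\CP^l)\cong\{P_r,\Sigma P_r\}$. Theorem~\ref{second} is therefore a consequence of the following result.

\begin{proposition}\label{threecell}
For every integer $r$, the group $\{P_r,\Sigma P_r\}$ is cyclic. Its order is $\gcd(12,\frac{r+3}2)$ if $r$ is odd, and $\gcd(12,\frac r2)$ if $r$ is even.
\end{proposition}

\subsubsection{The odd case}

Let $r$ be any odd integer, and write $P=P_r$. By \eqref{twocell} and Lemma~\ref{cone}, there is a cofiber sequence
\begin{equation}\label{cofiber}
S^3\xrightarrow{\ \theta\ }C\xrightarrow{\ j\ }P\xrightarrow{\ q\ }S^4,\qquad \theta=k\cdot i\nu,
\end{equation}
for some integer $k$.

\begin{lemma}\label{attach}
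We have $k\equiv\pm\frac{r+3}{2}\pmod{12}$. The group $\pi_3(P)$ is cyclic of order $\gcd(12,\frac{r+3}{2})$, generated by $ji\nu$.
\end{lemma}

\begin{proof}
Since $\theta=i\circ k\nu$, the map $i$ extends to a map of cones $g\colon S^0\cup_{k\nu}e^4\to P$ of degree one on the cells of dimensions $0$ and $4$. Computing $e(k\nu)$ with the class $g^*u$, and using \eqref{ch}, we get
\[
\frac{k}{12}\equiv\pm\frac{r(3r+1)}{24}\pmod{\Z}.
\]
As $r$ is odd, $r(3r+1)-(r+3)=3(r^2-1)$ is divisible by $24$. This proves the congruence. The second claim follows from Lemma~\ref{cone}, because \eqref{cofiber} shows that $\pi_3(P)$ is the quotient of $\pi_3(C)$ by $\theta$.
\end{proof}

Now apply $\{-,\Sigma P\}$ to \eqref{cofiber}. Using $\{\Sigma C,\Sigma P\}=\{C,P\}$ and $\{S^4,\Sigma P\}=\pi_3(P)$, we obtain the exact sequence
\[
\{C,P\}\xrightarrow{\ \theta^*\ }\pi_3(P)\xrightarrow{\ q^*\ }\{P,\Sigma P\}\longrightarrow\{C,\Sigma P\}.
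\]
The last group is zero. Indeed, any map $C\to\Sigma P$ factors through the $3$-skeleton $\Sigma C$, and $\{C,\Sigma C\}=0$ by Lemma~\ref{cone}.

The first map is also zero. Indeed, $\pi_0(P)$ is generated by $ji$, so any $f\colon C\to P$ satisfies $fi=d\cdot ji$ for some integer $d$. Then
\[
f\theta=k\cdot fi\nu=dk\cdot ji\nu=d\cdot j\theta=0 .
\]
Hence $q^*$ is an isomorphism, and Lemma~\ref{attach} gives Proposition~\ref{threecell} for odd $r$.

\subsubsection{The even case}

Atiyah duality \cite[Theorem 3.3]{Atiyah} states that, for a virtual bundle $\xi$ over a closed manifold $M$, the Spanier--Whitehead dual of $M^\xi$ is $M^{-\xi-TM}$. As a virtual complex bundle, $T\CP^2=3(H-1)+2$. So
\[
DP_r\simeq\Sigma^{-4}P_{-r-3},
\]
and dualizing maps gives an isomorphism
\[
\{P_r,\Sigma P_r\}\cong\{\Sigma^{-1}DP_r,DP_r\}\cong\{P_{-r-3},\Sigma P_{-r-3}\}.
\]
If $r$ is even, then $-r-3$ is odd. By the odd case, the group on the right is cyclic of order
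\[
\gcd\Big(12,\frac{(-r-3)+3}{2}\Big)=\gcd\Big(12,\frac r2\Big).
\]
This completes the proofs of Proposition~\ref{threecell} and Theorem~\ref{second}. \qed

\begin{remark}\label{discrepancy}
For odd $r\geq 1$, Lemma~\ref{attach} shows that the $2$-primary part of $\pi_{2r+4}^s(\Sigma\CP_r^\infty)=\pi_3(P_r)$ is $\Z/2$ when $r\equiv1\pmod 8$ and $\Z/4$ when $r\equiv5\pmod 8$. These two groups are interchanged in Lemma 4.1 of the 2022 preprint version of \cite{Hu}. This accounts for the three entries with $l\equiv7\pmod8$ mentioned in the introduction. For example, when $l=23$ the top cell of $P_{21}$ splits off, since $k\equiv0\pmod{12}$. Then $\{P_{21},\Sigma P_{21}\}$ contains $\pi_3(C)=\Z/12$ as a summand and cannot have order $6$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.

\bibitem{AW} J. F. Adams and G. Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. 61 (1965), 81--103.

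\bibitem{Atiyah} M. F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) 11 (1961), 291--310.

\bibitem{AR} M. F. Atiyah and E. Rees, \emph{Vector bundles on projective $3$-space}, Invent. Math. 35 (1976), 131--153.

\bibitem{AT} M. F. Atiyah and J. A. Todd, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. 56 (1960), 342--353.

\bibitem{BT} G. Boyde and N. Taggart, \emph{Realification of stably trivial vector bundles}, arXiv:2606.26837.

\bibitem{CHO} H. Chatham, Y. Hu and M. Opie, \emph{Enumerating stably trivial vector bundles with higher real $K$-theory}, arXiv:2403.04733.

\bibitem{Hu} Y. Hu, \emph{Metastable complex vector bundles over complex projective spaces}, Trans. Amer. Math. Soc. 376 (2023); preprint version arXiv:2202.11800 (2022).

\bibitem{HO} Y. Hu and M. Opie, \emph{Enumerating corank $2$ complex vector bundles on odd complex projective spaces}, arXiv:2608.23488.

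\bibitem{James} I. M. James, \emph{The Topology of Stiefel Manifolds}, London Math. Soc. Lecture Note Series 24, Cambridge University Press, 1976.

\bibitem{Matsunaga} H. Matsunaga, \emph{The homotopy groups $\pi_{2n+i}(U(n))$ for $i=3,4$ and $5$}, Mem. Fac. Sci. Kyushu Univ. Ser. A 15 (1961), 72--81.

\bibitem{Mosher} R. E. Mosher, \emph{Some stable homotopy of complex projective space}, Topology 7 (1968), 179--193.

\bibitem{Opie23} M. Opie, \emph{A classification of complex rank $3$ vector bundles on complex projective $5$-space}, arXiv:2301.04313.

\bibitem{Opie24} M. Opie, \emph{Enumerating complex rank $n$ vector bundles on $\CP^{n+1}$}, arXiv:2410.23520.

\bibitem{SE} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology Operations}, Ann. of Math. Studies 50, Princeton University Press, 1962.

\bibitem{Toda59} H. Toda, \emph{A topological proof of theorems of Bott and Borel--Hirzebruch for homotopy groups of unitary groups}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 32 (1959), 103--119.

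\bibitem{Toda62} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\end{thebibliography}

\end{document}
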